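# How Long Is the Night? : The Time It Takes to Measure the Finiteness of de Sitter Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We model the de Sitter horizon as a system of $e^S$ states with one generic, time independent evolution operator, and ask how long it takes to distinguish it from an infinite bath that has no recurrences. For an apparatus of entropy $o(S)$ we prove that the answer is $e^{S(1+o(1))}$, even if the apparatus is designed with full knowledge of the Hamiltonian. Without that knowledge, no apparatus of any size succeeds before a time of order $e^{4S/5}$. Neither bound assumes that the apparatus is local or that its pointers decay. Conversely, a single qubit exposes every finite model in a time of order $e^S$.

## 1. Introduction

If the acceleration of the universe is due to a cosmological constant, our future is a static patch of de Sitter (dS) space with finite entropy $S$. Banks and Fischler proposed that such a patch has finitely many quantum states [1]. With a time independent Hamiltonian it must then have Poincaré recurrences [2].

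Banks, Fischler and Paban (BFP) argued that these recurrences cannot be observed [3]. A local detector has entropy at most of order $S^{3/4}$, and they estimated that its pointers tunnel within a time $\exp(cS^{3/4})$. They inferred that many Hamiltonians describe the same physics. Recent work shortens the estimated lifetime and argues that infinite dimensional models, such as [4], add nothing testable [5, 6].

These arguments limit how long an apparatus lives. They give no bound on what it can infer while it is alive. One need not witness a recurrence to establish it, since evidence that the spectrum is discrete would do. Nor do the arguments say which Hamiltonians are equivalent, or to what accuracy.

We will answer these questions in the random unitary model of a horizon. The horizon has $N=e^S$ states and communicates with the patch through a port with $q\ge2$ states. The same unitary $U$ acts on horizon and port at each of $T$ time steps. Between steps, an apparatus with $d$ states does anything it likes to the port. Let $\rho_U$ be the final state of port and apparatus, and $\bar\rho$ its Haar average. Let $\rho_\infty$ be the final state when the horizon is replaced by an infinite memoryless bath. We write $\delta(\rho,\rho')=\frac12\|\rho-\rho'\|_1$.

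Our main result is that, for every apparatus,

$$
\delta(\bar\rho,\rho_\infty)\le 2\min\{d^{1/2},\,T^{1/4}\}\,\frac TN . \tag{1}
$$

We will then remove the average. For all $U$ outside a set of Haar measure at most $N^{-3}$,

$$
\delta(\rho_U,\rho_\infty)\le 14\sqrt{q\,d^3\log 3N}\;\frac TN \tag{2}
$$

simultaneously for all $d$, all $T$ and all apparatus with time independent dynamics. Finally, we will exhibit an apparatus with $d=2$ that distinguishes *every* $U$ from the infinite bath at $T=100qN$. For fixed $q$, the time scale $N$ in (1) and (2) is therefore optimal.

Section 2 defines the model. Section 3 expresses the Haar average exactly in terms of two Young diagrams, and reduces the problem to a sum that does not involve $N$. Section 4 bounds this sum and proves the three results.

Several earlier results are close to ours. Figueroa-Romero, Modi and Pollock showed that this model is nearly Markovian when $N\gg q^{2T+1}$, that is, for $T=O(S)$ [7]. Collins, González-Guillén and Pérez-García treated local observables of the related random matrix product states, with bond dimension at least the fifth power of the length [8]. The general tools for adaptive experiments on a Haar unitary, approximate orthogonality of permutations [9] and path recording [10], have errors of order $T^2/N$, so they stop at $T\sim e^{S/2}$. We know of no earlier bound for this problem that passes that barrier.

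## 2. A finite horizon and its infinite double

### 2.1 The model

Let $H=\mathbb C^N$ be the horizon, $P=\mathbb C^q$ the port and $M=\mathbb C^d$ the apparatus, and set $D=qN$. The port stands for the quanta that the horizon emits and reabsorbs in one step. Following Hayden and Preskill [11], we represent scrambling by a Haar random unitary $U$ on $PH$. It is drawn only once, so it is generated by a time independent Hamiltonian. Empty dS space is the state of maximal entropy [4], and we take the initial state to be

$$
\rho_0\otimes 1_H/N ,
$$

with $\rho_0$ an arbitrary state of $PM$.

Step $t$ consists of $U$ on $PH$ followed by an arbitrary unitary $V_t$ on $PM$. Intermediate measurements, records and feedback are included by enlarging $M$. We call the apparatus *autonomous* if all the $V_t$ are equal.

The infinite double is an infinite chain of maximally mixed $q$-state systems, shifted through the port by one site per step. Its effect is to replace the state of the port by $1/q$. Nothing that enters it ever returns.

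An observer who does not know $U$ must distinguish $\bar\rho$ from $\rho_\infty$. With equal priors, she guesses correctly with probability at most $\frac12[1+\delta(\bar\rho,\rho_\infty)]$. Haar measure is invariant under conjugation by unitaries on $H$, so $\bar\rho$ would be the same for any initial horizon state chosen independently of $U$.

### 2.2 The transcript of an experiment

We separate the apparatus from the horizon by the standard construction of a quantum comb [12]. We will bound the relative entropy $S_{\rm rel}(\rho_\infty\|\bar\rho)$, which is jointly convex, so we may take $\rho_0$ pure.

In place of the $t$-th application of $U$, move the content of the port into a register $I_t$. Then create a maximally entangled pair on the port and a new register $O_t$. This produces a unit vector

$$
w\in\mathcal X\otimes P\otimes M,\qquad \mathcal X=I_1O_1\cdots I_TO_T .
$$

Write $U=\sum_{o,i}|o\rangle\langle i|\otimes U^{oi}$. For a basis vector $x=(i_1,o_1,\dots,i_T,o_T)$ of $\mathcal X$, put $U_x=U^{o_Ti_T}\cdots U^{o_1i_1}$. Then

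$$
\rho_\infty=\operatorname{tr}_{\mathcal X}ww^\dagger,\qquad
\rho_U=\operatorname{tr}_{\mathcal X}(G_U\,ww^\dagger),\qquad
\langle x'|G_U|x\rangle=\frac{q^T}{N}\operatorname{tr}(U_{x'}^\dagger U_x). \tag{3}
$$

Each $O_t$ is uncorrelated with the registers that precede it. Thus, if $Y$ acts on $I_1O_1\cdots O_{t-1}I_t$ and $\sigma$ acts on $O_t$,

$$
\langle w,Y\sigma w\rangle=\langle w,Yw\rangle\,\frac{\operatorname{tr}\sigma}{q}. \tag{4}
$$

We call the pair $O_sI_{s+1}$ the $s$-th *link*. We also fix the Weyl unitaries $\sigma^\alpha$ on $\mathbb C^q$, $0\le\alpha<q^2$. They satisfy

$$
\sigma^0=1,\qquad \operatorname{tr}\sigma^{\alpha\dagger}\sigma^\beta=q\,\delta_{\alpha\beta},\qquad \sum_\alpha\sigma^\alpha\otimes\sigma^{\alpha\dagger}=q\cdot\mathrm{swap}.
$$

The symbol $\sigma^\alpha_s$ means $\sigma^\alpha$ acting on $O_s$.

The bounds (1) and (2) are trivial for $T>N/2$, so we assume $T\le N/2$ until Section 4.4.

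## 3. Measurement theory and permutations

Our method combines two known ideas. One is to purify the random unitary into a database, as in [10]. The other is to read products over the boxes of a Young diagram as likelihood ratios, as in quantum spectrum testing [13]. Here two diagrams appear, and the gain over $e^{S/2}$ rests largely on a cancellation between them.

### 3.1 An exact formula

Let $\mathfrak S_{T+1}$ permute $\{0,\dots,T\}$, and let $\mathfrak S_T$ be the subgroup fixing $0$. Let $\gamma$ be the cycle $t\mapsto t+1 \bmod (T+1)$, and let $\#$ count cycles. For $\pi\in\mathfrak S_T$, the operator $\pi_I$ moves the content of $I_t$ to $I_{\pi(t)}$, and $\pi_O$ does the same for the $O_t$.

The Weingarten formula [14] states that, for $T\le D$,

$$
\mathbb E\prod_{t=1}^T U_{a_tb_t}\overline{U_{a'_tb'_t}}
=\sum_{\pi,\tau\in\mathfrak S_T}\mathrm{Wg}(\tau\pi^{-1})\prod_t\delta_{a_t,a'_{\pi(t)}}\delta_{b_t,b'_{\tau(t)}} .
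$$

Here $\sum_\nu\mathrm{Wg}(\nu)\nu$ is the inverse of $\sum_\nu D^{\#\nu}\nu$ in the group algebra of $\mathfrak S_T$, with cycles counted on $\{1,\dots,T\}$.

Apply this to (3). The horizon indices $h_0,\dots,h_T$ of $U_x$ and $h'_0,\dots,h'_T$ of $U_{x'}$ satisfy $h_0=h'_0$ and $h_T=h'_T$. Together with the delta functions, these conditions read $h=h'\circ\pi=h'\circ\gamma^{-1}\tau\gamma$. Counting solutions gives

$$
\mathbb E\,G_U=\frac{q^T}{N}\sum_{\pi,\tau}\mathrm{Wg}(\tau\pi^{-1})\,N^{\#(\gamma^{-1}\tau\gamma\pi^{-1})}\;\tau_I\,\pi_O . \tag{5}
$$

To diagonalize this, introduce $\mathcal K=\ell^2(\mathfrak S_{T+1})\otimes\mathcal X$. It carries three commuting representations, namely $\pi\mapsto\pi_O$ and

$$
L(\nu)|g\rangle|x\rangle=|\nu g\rangle\,\nu_I|x\rangle\quad(\nu\in\mathfrak S_T),\qquad
R(\kappa)|g\rangle|x\rangle=|g\kappa^{-1}\rangle|x\rangle\quad(\kappa\in\mathfrak S_{T+1}).
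$$

Put $\Delta(\pi)=L(\pi)R(\pi)\pi_O$, and define

$$
\iota|x\rangle=\frac1{\sqrt{T!}}\sum_{\pi\in\mathfrak S_T}\Delta(\pi)|\gamma\rangle|x\rangle,
\qquad
Z=R\Big(\sum_{\kappa\in\mathfrak S_{T+1}}N^{\#\kappa-T-1}\kappa\Big)\,
L\Big(\sum_{\nu\in\mathfrak S_T}D^{\#\nu-T}\nu\Big)^{-1}.
$$

The cycles $\pi\gamma\pi^{-1}$ are distinct, so $\iota$ is an isometry. For any operator $A$ that commutes with $\Delta$,

$$
\iota^\dagger A\,\iota=\sum_\pi\langle\gamma|A\,\Delta(\pi)|\gamma\rangle=\sum_\pi\langle\gamma|\Delta(\pi)A|\gamma\rangle . \tag{6}
$$

Both sums in $Z$ are central, so (6) applies to it. The term labelled by $\pi,\nu,\kappa$ survives exactly when $\kappa=\gamma^{-1}\nu\pi\gamma\pi^{-1}$. Setting $\tau=\nu\pi$ reproduces (5):

$$
\mathbb E\,G_U=\iota^\dagger Z\,\iota . \tag{7}
$$

We now use two facts about the Jucys–Murphy elements $J_t=\sum_{s<t}(s\,t)$ of a symmetric group [15]. First, $\sum_\nu z^{\#\nu}\nu=\prod_t(z+J_t)$. Second, a symmetric polynomial in the $J_t$ acts on the irreducible representation $[\lambda]$ by its value on the contents of the diagram $\lambda$. The box in row $i$ and column $j$ has content $\mathrm{ct}=j-i$.

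Order the letters of $\mathfrak S_{T+1}$ as $1,\dots,T,0$. Let $\lambda$ and $\mu$ label the isotypic components of $L(\mathfrak S_T)$ and $R(\mathfrak S_T)$. Let $\xi$ be the eigenvalue of $R(\sum_{s\ge1}(0\,s))$, so that $|\xi|\le T$. These three observables commute with each other and with $\Delta$, and

$$
Z=\Big(1+\frac\xi N\Big)\,\frac{\prod_{\square\in\mu}(1+\mathrm{ct}/N)}{\prod_{\square\in\lambda}(1+\mathrm{ct}/D)}>0 . \tag{8}
$$

Put $\Psi=\iota w$, and write $\langle\cdot\rangle$ for expectation values in $\Psi$. Let $\rho_z=\operatorname{tr}_{\mathcal K}(\Pi_z\Psi\Psi^\dagger)$, where $\Pi_z$ are the spectral projections of $Z$. By (3) and (7), $\rho_\infty=\sum_z\rho_z$ and $\bar\rho=\sum_z z\rho_z$. Monotonicity of relative entropy, applied to the states $\bigoplus_z\rho_z$ and $\bigoplus_z z\rho_z$, gives

$$
S_{\rm rel}(\rho_\infty\|\bar\rho)\le-\langle\log Z\rangle . \tag{9}
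$$

### 3.2 Two Young diagrams

We next show that the terms of (9) beyond second order in $1/N$ cannot spoil the estimate.

The vector $\Psi$ is $\Delta$-invariant. A pair $(\lambda,\mu)$ can therefore occur in it only if $[\mu]\subset[\lambda]\otimes(\mathbb C^q)^{\otimes T}$. Now $[\lambda]$ is contained in the permutation module of shape $\lambda$. The product of that module with $(\mathbb C^q)^{\otimes T}$ is a sum of permutation modules, whose shapes are obtained by splitting each row of $\lambda$ into $q$ parts. By Young's rule, $\mu$ dominates one of these shapes. Hence

$$
\sum_{i\le k}\lambda_i\le\sum_{i\le qk}\mu_i\qquad\text{for all }k. \tag{10}
$$

Tensoring with the sign representation shows that the transposed diagrams also obey (10). Constraints of this kind are familiar from the quantum marginal problem [16].

Write $\log(1+x)=x-x^2+f(x)$, so that $f'(x)=x\,[2-(1+x)^{-1}]$. For either choice of sign, define $g(x)=f(\pm x)$ on $[0,\frac12]$ and $g(x)=0$ for $x<0$. Then $g(0)=0$ and $0\le g'(x)\le2x$ on $[0,\frac12]$. In particular $f\ge0$ on $[-\frac12,\frac12]$, and $\varphi(y)=\int_0^y g(x/D)\,dx$ is convex on $[0,D/2]$.

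Let $\bar\mu_k$ be the sum of the $k$-th group of $q$ consecutive rows of $\mu$. By (10), $\bar\mu$ majorizes $\lambda$. Therefore

$$
\sum_{\square\in\lambda}g\Big(\frac{\mathrm{ct}}D\Big)
\le\sum_i\varphi(\lambda_i)
\le\sum_k\varphi(\bar\mu_k)
\le\frac1q\sum_i\varphi(q\mu_i)
\le\sum_{(i,j)\in\mu}g\Big(\frac jN\Big).
$$

The outer two inequalities use monotonicity of $g$, and the inner two use convexity of $\varphi$. Every box of $\mu$ has $ij\le T$, so

$$
g(j/N)-g\big((j-i)/N\big)\le 2ij/N^2\le 2T/N^2 .
$$

Use the plus sign for $\lambda,\mu$ and the minus sign for their transposes. Adding the two results gives

$$
\sum_{\square\in\lambda}f(\mathrm{ct}/D)-\sum_{\square\in\mu}f(\mathrm{ct}/N)\le\frac{4T^2}{N^2}. \tag{11}
$$

Let $p_k$ denote the sum of the $k$-th powers of the contents. The operators $\xi$, $p_1(\lambda)$ and $p_1(\mu)$ are sums of transpositions, so they reverse the parity of the permutation in $\ell^2(\mathfrak S_{T+1})$. Since $\Psi$ is supported on conjugates of $\gamma$, their expectation values vanish. Equations (8), (9) and (11), with $\xi^2\le T^2$ and $f(\xi/N)\ge0$, now give

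$$
S_{\rm rel}(\rho_\infty\|\bar\rho)\le\frac{5T^2}{N^2}+\frac{\langle q^2p_2(\mu)-p_2(\lambda)\rangle}{q^2N^2}. \tag{12}
$$

### 3.3 Exchanging two blocks of time

Each term in the last numerator can be of order $T^3$, so we must compute their difference. We have $\sum_tJ_t^2=\binom T2+\sum_\nu\nu$, where $\nu$ runs over the 3-cycles of $\mathfrak S_T$. By (6),

$$
\iota^\dagger\sum_\nu L(\nu)\,\iota=\sum_{\nu,\pi:\ \pi\nu\gamma\pi^{-1}=\gamma}(\pi\nu)_I\,\pi_O .
$$

Fix $1\le a<b<c\le T$, and put $m=b-a$ and $n=c-b$. Of the two 3-cycles on these letters, only $\nu:a\mapsto b\mapsto c\mapsto a$ makes $\nu\gamma$ a single cycle. That cycle is

$$
(0,\dots,a-1,\ \ b,\dots,c-1,\ \ a,\dots,b-1,\ \ c,\dots,T).
$$

The unique admissible $\pi$ shifts $[a,b)$ up by $n$ and $[b,c)$ down by $m$. The product $\pi\nu$ does the same to $(a,b]$ and $(b,c]$. So $(\pi\nu)_I\pi_O$ is the operator $B_{abc}$ that exchanges the adjacent blocks of *links* $[a,b)$ and $[b,c)$.

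For $\mu$, invariance of $\Psi$ gives $R(\nu^{-1})\Psi=L(\nu)\nu_O\Psi$. The same computation then produces $B_{abc}\nu_O$. Consequently

$$
\langle q^2p_2(\mu)-p_2(\lambda)\rangle=(q^2-1)\binom T2+\sum_{a<b<c}\langle w,B_{abc}(q^2\nu_O-1)w\rangle .
$$

The operator $B_{abc}$ acts only on registers preceding $O_c$. By (4) we may replace $\nu_O$ by its normalized partial trace over $O_c$, which is $q^{-1}$ times the swap of $O_a$ and $O_b$. Then $q^2\nu_O-1$ becomes $\sum_{\alpha\ne0}\sigma_a^\alpha\sigma_b^{\alpha\dagger}$. The term $\alpha=0$ has cancelled.

Define

$$
\Gamma^\alpha_{abc}=\langle w,B_{abc}\,\sigma_a^\alpha\sigma_b^{\alpha\dagger}w\rangle
=\langle\sigma_a^\alpha w,B_{abc}\,\sigma_a^\alpha w\rangle,
\qquad
\Sigma=\sum_{\alpha\neq0}\ \sum_{a<b<c}|\Gamma^\alpha_{abc}| . \tag{13}
$$

The two forms of $\Gamma$ agree because $B_{abc}$ moves link $b$ to position $a$. Inequality (12) becomes

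$$
S_{\rm rel}(\rho_\infty\|\bar\rho)\le\frac{11}{2}\,\frac{T^2}{N^2}+\frac{\Sigma}{q^2N^2}. \tag{14}
$$

The number $\Sigma$ depends only on how the apparatus behaves in the infinite bath.

## 4. Timing de Sitter

### 4.1 An apparatus of any size

Fix $m$ and $c$. We claim that the unit vectors

$$
e_{a,\alpha}=B_{a,a+m,c}\,\sigma^\alpha_a\sigma^{\alpha\dagger}_{a+m}\,w,\qquad 1\le a<c-m,\quad\alpha\ne0,
$$

are orthogonal.

Suppose first that $a<a'$. Both block exchanges shift the links in $[a'+m,c)$ down by $m$, so $B_{a',a'+m,c}^{-1}B_{a,a+m,c}$ acts only on links before $a'+m$. The operator in $\langle e_{a',\beta},e_{a,\alpha}\rangle$ is therefore $\sigma^\beta_{a'+m}$ times an operator on earlier registers, and (4) gives zero. If $a=a'$ and $\alpha\neq\beta$, the same argument applies to the traceless operator $\sigma^\beta\sigma^{\alpha\dagger}$ on $O_{a+m}$.

Bessel's inequality gives $\sum_{a,\alpha}|\langle w,e_{a,\alpha}\rangle|^2\le1$. There are at most $q^2T$ terms, so their absolute values sum to at most $q\sqrt T$. There are at most $T^2/2$ pairs $(m,c)$, and hence

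$$
\Sigma\le\tfrac12\,q\,T^{5/2}. \tag{15}
$$

### 4.2 A finite apparatus

For a basis vector $x=(o,i)$ of link $s$, define the $d\times d$ matrix $C_s^x=q^{-1/2}\langle i|V_s|o\rangle$. Let $\varrho_s$ be the state of $M$ just before $V_s$ when the bath is infinite. It obeys

$$
\varrho_{s+1}=q^{-1}\operatorname{tr}_P V_s(1\otimes\varrho_s)V_s^\dagger .
$$

The marginal of $w$ on the links $[a,c)$ is purified by the matrix valued amplitudes $C_{c-1}^{x_{c-1}}\cdots C_a^{x_a}\varrho_a^{1/2}$. Applying $\sigma_a^\alpha$ to $w$ replaces $V_a$ by $V_a(\sigma^\alpha)^{\mathsf T}$.

Fix $a$, $c$ and $\alpha$, and let $u$ be a word in the letters $x$. Let $F^u$ be the product of the $C$'s for $u$ placed at the *start* of $[a,c)$, with this replacement made, multiplied on the right by $\varrho_a^{1/2}$. Let $K^u$ be the product for $u$ placed at the *end* of $[a,c)$. Since $B_{abc}$ sends the word $uv$ to $vu$, the second form of (13) is

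$$
\Gamma^\alpha_{abc}=\sum_{|u|=m,\,|v|=n}\operatorname{tr}\big[(K^uF^v)^\dagger K^vF^u\big]
=\sum_{i,j,k,l}E^{\alpha;m,n}_{ijkl}\;\overline{E^{\alpha;n,m}_{ljki}},
$$

where

$$
E^{\alpha;m,n}_{ijkl}=\sum_{|u|=m}F^u_{ij}\,\overline{K^u_{kl}},\qquad a=c-m-n .
$$

With $\|E\|^2$ the sum of the squared moduli of the entries, it follows that

$$
|\Gamma^\alpha_{abc}|\le\tfrac12\big(\|E^{\alpha;m,n}\|^2+\|E^{\alpha;n,m}\|^2\big). \tag{16}
$$

The sum of these norms over $m$ telescopes. Fix $c$, $n$ and the indices $i,k$, and let $b=c-n$. Starting from $Y^0_b=|k\rangle\langle i|$, define for $a=b-1,\dots,1$

$$
Y_a^\alpha=\frac1q\operatorname{tr}_P\big[V_{a+n}^\dagger(1\otimes Y^0_{a+1})V_a(\sigma^\alpha)^{\mathsf T}\big].
$$

Each step prefixes one letter to $u$, so $E^{\alpha;b-a,n}_{ijkl}=(Y^\alpha_a\varrho_a^{1/2})_{lj}$. Parseval's identity for the Weyl basis, together with unitarity of $V_{a+n}$, gives

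$$
\sum_\alpha Y_a^{\alpha\dagger}Y_a^\alpha=\frac1q\operatorname{tr}_P\big[V_a^\dagger(1\otimes Y_{a+1}^{0\dagger}Y^0_{a+1})V_a\big].
$$

Taking the trace against $\varrho_a$, we find

$$
\sum_{\alpha\neq0}\|Y_a^\alpha\varrho_a^{1/2}\|_2^2=\|Y^0_{a+1}\varrho_{a+1}^{1/2}\|_2^2-\|Y_a^0\varrho_a^{1/2}\|_2^2 ,
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The sum over $a$ is at most $\|Y^0_b\varrho_b^{1/2}\|_2^2=\langle i|\varrho_b|i\rangle$. Summing over $i$ and $k$ gives

$$
\sum_{\alpha\ne0}\sum_m\|E^{\alpha;m,n}\|^2\le d .
$$

The range $m+n<c$ is symmetric in $m$ and $n$, and there are at most $T^2/2$ pairs $(n,c)$. So (16) implies

$$
\Sigma\le\tfrac12\,d\,T^2 . \tag{17}
$$

We now insert (15) and (17) into (14).

*Thus, for $T\le N/2$, every apparatus, local or not, satisfies*

$$
S_{\rm rel}(\rho_\infty\|\bar\rho)\le\frac12\Big(11+\frac{\min\{d,\,q\sqrt T\}}{q^2}\Big)\frac{T^2}{N^2}\le6\min\{d,\sqrt T\}\,\frac{T^2}{N^2}.
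$$

Pinsker's inequality, $2\delta^2\le S_{\rm rel}$, gives (1).

One can do better for a large apparatus that prepares all its inputs in advance, in any entangled state, and stores all the outputs. The $O_t$ are then jointly maximally mixed and independent of the $I_t$. The block exchange has $\gcd(m,n)$ cycles on its $m+n$ links, so $|\Gamma^\alpha_{abc}|\le q^{-\max(m,n)}$. Hence $\Sigma\le3q^2T$ and $S_{\rm rel}\le9T^2/N^2$, whatever the value of $d$.

### 4.3 An apparatus that knows the Hamiltonian

An observer who holds a candidate theory can tailor her apparatus to it. Some restriction on $d$ is then necessary. For pure $\rho_0$ the state $\rho_U$ has rank at most $N^2$. So a shift register with $d=q^T\gg N^2$ detects a known $U$ in $O(S)$ steps, by projecting onto the support of $\rho_U$.

Fix an apparatus and an operator $0\le\Lambda\le1$ on $PM$, and let $p(U)=\operatorname{tr}\Lambda\rho_U$. The state of $PHM$ always has eigenvalues at most $1/N$, so the state of $PH$ has eigenvalues at most $d/N$. Replacing one application of $U$ by $U'$ therefore moves a purification by at most $\sqrt{d/N}\,\|U-U'\|_2$. Hence $p$ has Lipschitz constant at most $T\sqrt{d/N}$.

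A function on $\mathrm U(D)$ with Hilbert–Schmidt Lipschitz constant $\ell$ exceeds its mean by $\epsilon$ with probability at most $\exp(-D\epsilon^2/12\ell^2)$ [17]. So

$$
\Pr\big(|p-\mathbb Ep|>\epsilon\big)\le2\exp\Big(-\frac{qN^2\epsilon^2}{12\,d\,T^2}\Big). \tag{18}
$$

An autonomous experiment is a triple $(\rho_0,V,\Lambda)$. Use the trace norm for $\rho_0$ and the operator norm for the other two. Each entry ranges over a subset of a unit ball of real dimension $2q^2d^2$. The usual volume bound gives a $1/N$-net of triples with at most $(3N)^{6q^2d^2}$ elements.

Take $\epsilon=\sqrt{84\,qd^3\log3N}\;T/N$ in (18). The probability that any net point deviates by more than $\epsilon$, for any $d$ and any $T\le N/2$, is at most

$$
N\sum_{d\ge1}(3N)^{-q^2d^2}\le N^{-3}.
$$

Moving to the nearest net point changes the outcome probability by at most $(T+2)/N\le3T/N$, for either bath. Adding the error (1), we obtain

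$$
\delta(\rho_U,\rho_\infty)\le\big(\sqrt{84\,qd^3\log3N}+6+2\sqrt d\big)\frac TN\le14\sqrt{qd^3\log3N}\;\frac TN .
$$

*Thus, with probability at least $1-N^{-3}$, a single $U$ satisfies (2) for all autonomous apparatus at once, including those chosen after $U$ is known.*

If every $V_t$ may be tuned separately, the logarithm of the size of the net grows by a factor of at most $T$. The same proof then gives (2) with an extra factor $\sqrt T$.

### 4.4 One patient qubit

The golden rule fails when the decay rate falls below the level spacing; see [18] for a random matrix calculation. We turn this into a bound valid for every $U$ by spectral averaging, a device from localization theory [19].

Let $M$ be a qubit with projections $\Pi_0,\Pi_1$, and let $\rho_0=(1/q)\otimes\Pi_0$. For $T\ge2$ put $r=\sqrt{1-1/T}$ and

$$
X=\sigma^1\otimes|1\rangle\langle0|+\sigma^{1\dagger}\otimes|0\rangle\langle1|,\qquad
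V=e^{i\omega\Pi_1}\big(r+iX/\sqrt T\big).
$$

This is unitary because $X=X^\dagger$ and $X^2=1$. The detuning $\omega$ is chosen once, uniformly in $[0,2\pi)$.

In the infinite bath the qubit flips with probability $1/T$ per step, with no interference terms because $\operatorname{tr}\sigma^1=0$. After $T$ steps it is excited with probability

$$
\tfrac12\big[1-(1-2/T)^T\big]\ge\tfrac12(1-e^{-2})>0.43 .
$$

For the finite horizon let $W=VU$. The excitation probability is $\|\Pi_1W^T\Pi_0\|_2^2/D$. Let $\eta_0$ and $\eta_1$ be the spectral measures of $W$ in the states $\Pi_0/D$ and $\Pi_1/D$, averaged over $\omega$. Since $W$ is a polynomial of degree one in $e^{i\omega}$, we have $\mathbb E_\omega W^t=(\Pi_0W)^t$. For $t\ge1$ this gives

$$
\int z^t\,d\eta_0=r^t\,\frac{\operatorname{tr}U^t}{D},\qquad\int z^t\,d\eta_1=0 .
$$

So $\eta_1$ is uniform on the circle, and $\eta_0$ is the eigenvalue distribution of $U$ convolved with the Poisson kernel of parameter $r$.

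Let $\mathcal A$ be the set of points within angle $\theta<\pi$ of an eigenvalue of $U$. Then

$$
\eta_1(\mathcal A)\le\frac{D\theta}\pi,\qquad
\eta_0(\mathcal A^c)\le2\int_\theta^\pi\frac{(1-r^2)\,d\phi}{8\pi r\sin^2(\phi/2)}\le\frac1{\pi rT\theta}.
$$

The spectral projection $Q$ of $W$ onto $\mathcal A$ commutes with $W$, so

$$
\|\Pi_1W^T\Pi_0\|_2\le\|\Pi_1Q\|_2+\|(1-Q)\Pi_0\|_2 .
$$

The excitation probability, averaged over $\omega$, is therefore at most $2\eta_1(\mathcal A)+2\eta_0(\mathcal A^c)$. Choose $\theta=(DT)^{-1/2}$ and use $r\ge1/\sqrt2$. The result is at most $2\sqrt{D/T}$.

*Thus, at $T=100qN$, the qubit is excited with probability at most $0.2$ for every $U$, and with probability above $0.43$ for the infinite bath.*

Averaging over $U$ shows that some fixed $\omega$ gives $\delta(\bar\rho,\rho_\infty)>0.23$.

## 5. Conclusions

Let $T_*$ be the first time at which some apparatus with $d\ge2$ states achieves $\delta(\bar\rho,\rho_\infty)\ge1/5$. We have shown that

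$$
\max\Big\{\frac{N}{10\sqrt d},\ \Big(\frac N{10}\Big)^{4/5}\Big\}\le T_*\le100\,qN .
$$

When $\log d$ and $\log q$ are $o(S)$, this gives $T_*=e^{S(1+o(1))}$. By (2), an autonomous apparatus of that size gains nothing in the exponent by knowing a typical $U$. This class contains the local detectors of BFP, and also detectors built from black holes that are small compared with the horizon.

Within the model, the BFP conclusion therefore no longer depends on the tunneling time $\exp(cS^{3/4})$. A local detector may stay perfectly coherent for a time $e^{(1-\varepsilon)S}$, for any fixed $\varepsilon>0$, and still obtain only exponentially weak evidence of finiteness. An observer ignorant of $U$ may command more states than the horizon itself, and she still needs a time of order $e^{4S/5}$.

The ambiguity of the Hamiltonian also becomes quantitative. All but a fraction $N^{-3}$ of evolution operators agree with the infinite bath, and hence with each other, to the accuracy (2). Moreover, rounding the eigenvalues of $U$ to $N$-th roots of unity changes $U$ by at most $\pi/N$ in norm, and any outcome probability by at most $\pi T/N$. So our bounds, with this extra term, identify three horizons: one that recurs exactly every $e^S$ steps, one that recurs only approximately, and one that never recurs.

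Two limitations remain. First, these are theorems about a model with a flat entanglement spectrum, generic dynamics and no conservation law constraining the exchange with the apparatus. We have not derived that model from gravity, and special Hamiltonians can be exposed much sooner. Second, for an adaptive apparatus of unlimited size we have located the exponent only between $4/5$ and $1$. By (14), a bound $\Sigma\le q^2T^{2+o(1)}$, uniform in $d$, would close that gap.

## References

1. T. Banks, *Cosmological breaking of supersymmetry?*, hep-th/0007146; W. Fischler, *Taking de Sitter seriously*, talk (2000).
2. L. Dyson, J. Lindesay and L. Susskind, hep-th/0202163; L. Dyson, M. Kleban and L. Susskind, hep-th/0208013.
3. T. Banks, W. Fischler and S. Paban, *Recurrent nightmares? Measurement theory in de Sitter space*, JHEP 12 (2002) 062, hep-th/0210160.
4. V. Chandrasekaran, R. Longo, G. Penington and E. Witten, *An algebra of observables for de Sitter space*, arXiv:2206.10780.
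5. T. Banks, *What does it mean to have a quantum gravitational theory of de Sitter space?*, arXiv:2605.13490.
6. S. A, T. Banks and W. Fischler, *Matrix multiverses meet multiple mythologies*, arXiv:2608.08972.
7. P. Figueroa-Romero, K. Modi and F. A. Pollock, *Almost Markovian processes from closed dynamics*, arXiv:1802.10344.
8. B. Collins, C. E. González-Guillén and D. Pérez-García, *Matrix product states, random matrix theory and the principle of maximum entropy*, arXiv:1201.6324.
9. A. W. Harrow, *Approximate orthogonality of permutation operators, with application to quantum information*, arXiv:2309.00715.
10. F. Ma and H.-Y. Huang, *How to construct random unitaries*, arXiv:2410.10116.
11. P. Hayden and J. Preskill, *Black holes as mirrors*, arXiv:0708.4025.
12. G. Chiribella, G. M. D'Ariano and P. Perinotti, Phys. Rev. A 80 (2009) 022339.
13. A. M. Childs, A. W. Harrow and P. Wocjan, quant-ph/0609110; R. O'Donnell and J. Wright, *Quantum spectrum testing*, arXiv:1501.05028.
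14. B. Collins and P. Śniady, Commun. Math. Phys. 264 (2006) 773.
15. A.-A. A. Jucys, Rep. Math. Phys. 5 (1974) 107; G. E. Murphy, J. Algebra 69 (1981) 287.
16. A. Klyachko, quant-ph/0409113; M. Christandl, A. W. Harrow and G. Mitchison, quant-ph/0511029.
17. E. S. Meckes and M. W. Meckes, *Spectral measures of powers of random matrices*, arXiv:1210.2681.
18. T. Micklitz, A. Morningstar, A. Altland and D. A. Huse, *Emergence of Fermi's golden rule*, arXiv:2206.00704.
19. B. Simon and T. Wolff, Commun. Pure Appl. Math. 39 (1986) 75.
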